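\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Branch}{\textnormal{\textsc{Branch}}}

\title{Local Important Separators without Minimum Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anand, Lee, Long, and Saranurak recently showed that the important $s$-$t$ separators of size at most $k$ and volume at most $\nu$ can be captured by a list of $4^k$ separators in time $\tilde O(\nu 4^k\poly(k))$. Their proof has three layers: a local cut algorithm, a recursion that finds furthest minimum cuts, and a recursion that branches on those cuts.

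We give a short, self-contained proof with a single layer. Each node of the branching tree performs one graph exploration, which is interrupted at a random moment. The algorithm computes no minimum cut and never modifies the graph. It runs in time $O(4^k k\nu(k+\log n))$ and works equally well in directed graphs.
\end{abstract}

\section{Introduction.}

Important separators, due to Marx~\cite{Mar06}, are among the basic tools for parameterized cut problems. An $s$-$t$ separator is important if its $s$-side cannot be enlarged without making the separator larger. At most $4^k$ of them have size at most $k$, as the branching algorithm of Chen, Liu, and Lu~\cite{CLL09} shows, and Belbasi and F\"urer~\cite{BF21} determined the exact maximum. The algorithms behind these bounds compute a minimum cut lying furthest from $s$ at every step, and may read the entire graph to do so.

\paragraph{Local Important Separators.}
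The volume of a separator is the sum of the degrees on its $s$-side. When only separators of small volume matter, one may ask for a running time governed by that volume. For finding a single small cut, this was achieved by Chechik et al.~\cite{CHILP17}, and with polynomial dependence on $k$ by Forster et al.~\cite{FNSYY20}. Anand, Lee, Long, and Saranurak~\cite{ALLS26} achieved it for important separators, and derived faster algorithms for unbreakable decomposition and \textsc{Edge Multicut}. This note gives a new proof of their main theorem~\cite[Theorem~1.1]{ALLS26}, with an explicit running time.

\begin{theorem}[Local Important Separators]\label{thm:main}
There is a randomized algorithm that receives the adjacency lists of an $n$-vertex undirected graph $G$, vertices $s,t$, and integers $k,\nu\ge 1$, and returns at most $4^k$ $(s,t)$-separators, all of size at most $k$ and volume at most $\nu$. With high probability, every important $(s,t)$-separator within these two bounds is returned. The worst-case running time is $O(4^k k\nu(k+\log n))$.
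\end{theorem}

If $k=0$ or $\nu=0$, the only candidate is the connected component of $s$, and one truncated search settles the problem.

\paragraph{Comparison with the Original Proof.}
The proof in~\cite{ALLS26}, which is the only earlier one we know of, localizes the classical algorithm. It first adapts the local vertex cut algorithm of~\cite{FNSYY20}. A recursive procedure with an amortized analysis then pushes the resulting cut to a furthest minimum cut, and a second recursive procedure branches on that cut. Both recursions contract and delete vertices, so the proof must also maintain adjacency lists under these operations and translate separators between the different graphs.

Our proof needs none of these components. It consists of one procedure and one counting lemma (Lemma~\ref{lem:key}), and the only external theorem it uses is Hoeffding's inequality.

\paragraph{Origins of the Ingredients.}
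Branching on whether a vertex is cut or lies on the source side goes back to~\cite{CLL09}, and flows are reused across recursive calls in~\cite{IOY14,BF21}. Reversing a path to detect a local cut comes from~\cite{CHILP17}, and ending that path at a random point of a search comes from~\cite{FNSYY20}. Our tokens are a version of the encoding of vertex-disjoint paths by matchings due to Ingleton and Piff~\cite{IP73}, and they move much as in pebble games~\cite{LS08,ST09}. Skipping the region covered by a failed search is folklore from bipartite matching. What we add is a branching rule, triggered by a single interrupted search, that makes furthest minimum cuts unnecessary.

\section{Technical Overview.}

\paragraph{Testing One Vertex at a Time.}
Let $A$ be the $s$-side of an unknown important separator of size at most $k$. We grow $A$ outward from $s$, and must decide for each vertex $x$ we meet whether it lies in $A$ or on the boundary $N(A)$. We cannot afford to guess every time, so we first test $x$ by searching from it in a residual graph.

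If the search dies out, the region it explored can be added to $A$ without enlarging the boundary. Since $A$ is important, $x$ cannot be a boundary vertex, and no guess is needed. If instead the search escapes from $A$, we guess. Either $x\in N(A)$, which happens at most $k$ times, or $x\in A$ and we have found an augmenting path out of $A$, which also happens at most $k$ times. Hence there are at most $\binom{2k}{k}$ outcomes.

\paragraph{Locality.}
We cannot recognize the moment when a search leaves $A$. However, only $O(\nu)$ steps take place inside $A$, so at a random time among the first $\Theta(k\nu)$ steps we are probably outside it. We interrupt the search at such a time. One run then finds $A$ with probability at least $3/4$. A majority vote over independent runs boosts this probability while keeping the list short.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:local} proves Theorem~\ref{thm:main}. Appendix~\ref{sec:variants} records the directed and node-weighted versions.

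\section{Preliminaries.}\label{sec:prelim}

Let $G=(V,E)$ be simple. For $B\subseteq V$, the set $N[B]$ consists of $B$ and all its neighbours, $N(B)=N[B]\setminus B$, and $\vol(B)=\sum_{v\in B}\deg(v)$. High probability means probability at least $1-n^{-c}$ for any constant $c$ fixed in advance. We work on a word RAM, where arrays indexed by vertices can be used without initializing them~\cite[Exercise~2.12]{AHU74}. Balanced search trees would also do, at the cost of a factor $O(\log n)$.

\paragraph{Separators.}
We describe a separator by the set of vertices that $s$ can still reach.

\begin{definition}[Sides]
A \emph{side} is a set $A\subseteq V$ such that $s\in A$, $G[A]$ is connected, and $t\notin N[A]$. Its \emph{size} is $|N(A)|$ and its \emph{volume} is $\vol(A)$. It is \emph{important} if no side $A'\supsetneq A$ has $|N(A')|\le |N(A)|$. A \emph{target} is an important side of size at most $k$ and volume at most $\nu$.
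\end{definition}

A side $A$ stands for the separator $N(A)$, written $(N[A],V\setminus A)$ in~\cite{ALLS26}, and the important sides correspond exactly to the important separators. The set $N(A)$ determines $A$, which is the component of $s$ in $G-N(A)$. The size of a side is at most its volume, so we assume $k\le\nu$. Also $|A|\le\vol(A)+1$, by connectivity.

\section{Local Algorithm: Proof of Theorem~\ref{thm:main}.}\label{sec:local}

\subsection{Tokens.}

Every vertex $w$ has one token, which sits on $w$ or on a neighbour of $w$. Formally, a \emph{placement} is a map $p:V\to V$ with $w\in N[p(w)]$ for all $w$. We start from the identity placement. For $B\subseteq V$, let
\[
\gain_p(B)=|p^{-1}(B)|-|B|
\qquad\text{and}\qquad
\out_p(B)=\{w\in N[B]: p(w)\notin B\}.
\]
The set $N[B]$ is the disjoint union of $p^{-1}(B)$ and $\out_p(B)$, so
\begin{equation}\label{eq:count}
|N(B)|=\gain_p(B)+|\out_p(B)|.
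\end{equation}

\paragraph{Pulling along a Path.}
The role of the residual graph is played by the digraph $D_p$ on $V$ that has, for every $v\in V$ and $w\in N[v]$, an arc from $v$ to $p(w)$ with \emph{label} $w$. Loops and parallel arcs are allowed. Exactly $\deg(v)+1$ arcs have tail $v$, and they can be read off the adjacency list of $v$.

Let $v_0,\dots,v_\ell$ be a simple path in $D_p$, where $\ell\ge0$, and let $w_i$ be the label of its $i$-th arc. To \emph{pull} along this path is to move the token of $w_i$ from $v_i$ to $v_{i-1}$, for every $i$. These tokens are distinct and $w_i\in N[v_{i-1}]$, so the result is a placement $p'$. The net effect on the token counts is a transfer of one from $v_\ell$ to $v_0$:
\begin{equation}\label{eq:pull}
\gain_{p'}(B)=\gain_p(B)+\mathbf 1[v_0\in B]-\mathbf 1[v_\ell\in B].
\end{equation}

Call $R\subseteq V$ \emph{closed} if every arc of $D_p$ with tail in $R$ has its head in $R$ and a label other than $t$. Equivalently, $p(N[R])\subseteq R$ and $t\notin N[R]$. The next lemma is the only place where importance is used.

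\begin{lemma}\label{lem:key}
Let $p$ be obtained from the identity by $j$ pulls, and let $A$ be an important side with $\gain_p(A)=j$. Then every closed set $R$ is disjoint from $N(A)$.
\end{lemma}

\begin{proof}
Let $B=A\cup R$. By~\eqref{eq:pull}, $\gain_p(B)\le j=\gain_p(A)$. The tokens of $N[R]$ all sit on $R$, so $\out_p(B)\subseteq\out_p(A)$. Hence $|N(B)|\le|N(A)|$ by~\eqref{eq:count}.

Let $C$ be the set of vertices reachable from $s$ in $G[B]$. Then $A\subseteq C$, $N(C)\subseteq N(B)$, and $t\notin N[C]$. Thus $C$ is a side of size at most $|N(A)|$, and importance forces $C=A$. But any vertex of $R\cap N(A)$ would belong to $C\setminus A$.
\end{proof}

\subsection{The Branching Procedure.}

\paragraph{The Algorithm.}
Let $M=4(2k+1)(2\nu+1)$. The procedure $\Branch(p,Z,j)$ receives a placement $p$ obtained by $j$ pulls and a set $Z$ of vertices guessed to be in the separator. A \emph{run} is an execution of $\Branch(\mathrm{id},\emptyset,0)$.

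\begin{enumerate}
\item\label{step:init} Draw $b$ uniformly from $\{1,\dots,M\}$. Set $X\gets\emptyset$, $R\gets\emptyset$, and $x\gets s$.

\item\label{step:test} \emph{Test $x$.} Run a depth-first search from $x$ in $D_p$ that enters only vertices outside $R$ and adds each entered vertex to $R$. (If $x\in R$ already, there is nothing to do.) If the search examines an arc with label $t$, or the $b$-th arc examined since Step~\ref{step:init}, \emph{interrupt} it and go to Step~\ref{step:branch}.

\item\label{step:accept} \emph{Accept $x$.} Add $x$ to $X$. If $N(X)\setminus Z$ is nonempty, let $x$ be one of its vertices and go back to Step~\ref{step:test}. Otherwise, report $X$ if $\vol(X)\le\nu$, and return.

\item\label{step:branch} \emph{Branch on $x$.} Let $y$ be the tail of the last examined arc, and let $p'$ be obtained from $p$ by pulling along the path from $x$ to $y$ in the search tree.
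\begin{enumerate}
\item If $x\ne s$ and $|Z|<k$, invoke $\Branch(p,Z\cup\{x\},j)$.
\item If $j<k$, invoke $\Branch(p',Z,j+1)$.
\end{enumerate}
\end{enumerate}

The order of the search and the choice in Step~\ref{step:accept} follow a fixed rule that does not depend on $b$.

\paragraph{Correctness.}
Whenever Step~\ref{step:accept} is reached, all arcs with tail in $R$ have been examined without interruption. At that moment, therefore,
\begin{equation}\label{eq:closed}
R\text{ is closed and }X\cup\{x\}\subseteq R.
\end{equation}

\begin{lemma}\label{lem:tree}
The recursion tree of a run has depth at most $2k$. A run makes at most $\binom{2k}{k}$ reports, each of which is a side of size at most $k$ and volume at most $\nu$.
\end{lemma}

\begin{proof}
A reported set $X$ contains $s$ and is connected by construction. It satisfies $N(X)\subseteq Z$, $|Z|\le k$, and $\vol(X)\le\nu$, and~\eqref{eq:closed} gives $t\notin N[X]$.

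Name each invocation by the word over $\{\mathrm a,\mathrm b\}$ that records the branches leading to it. Branch (a) increases $|Z|$ and branch (b) increases $j$, so each letter occurs at most $k$ times. Only leaves report, and no leaf's word is a prefix of another's. Extending these words until each letter occurs exactly $k$ times therefore keeps them distinct, and there are $\binom{2k}{k}$ words of that form.
\end{proof}

\begin{lemma}\label{lem:success}
A run reports any fixed target $A$ with probability at least $3/4$.
\end{lemma}

\begin{proof}
Say that an invocation $\Branch(p,Z,j)$ is \emph{consistent} if $Z\subseteq N(A)$ and $\gain_p(A)=j$. Say that it is \emph{unlucky} if it is interrupted with $y\in A$.

\begin{claim}\label{claim:step}
A consistent invocation that is not unlucky either reports $A$ or has a consistent child.
\end{claim}

\begin{proof}
Throughout the invocation we have $X\subseteq A$ and $x\in N[A]\setminus Z$. This holds after Step~\ref{step:init}. When $x$ is accepted, \eqref{eq:closed} and Lemma~\ref{lem:key} show that $x\notin N(A)$, so $x\in A$. The next vertex $x$ is then taken from $N(X)\setminus Z\subseteq N[A]\setminus Z$.

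Suppose the invocation returns in Step~\ref{step:accept}. Then $N(X)\subseteq Z$ is disjoint from $A$. Since $s\in X\subseteq A$ and $G[A]$ is connected, $X=A$, and it is reported. Otherwise the invocation is interrupted with $y\notin A$, and there are two cases.

\medskip
\noindent\underline{Case 1: $x\in N(A)$.} Then $x\ne s$ and $|Z|<|N(A)|\le k$. So child (a) exists, and it is consistent.

\medskip
\noindent\underline{Case 2: $x\in A$.} Then $\gain_{p'}(A)=j+1$ by~\eqref{eq:pull}, and $j+1\le|N(A)|\le k$ by~\eqref{eq:count}. So child (b) exists, and it is consistent.
\end{proof}

Next, fix the arguments of an invocation. They determine the sequence of arcs it would examine if $b$ were infinite, and no arc appears twice in this sequence. No arc with tail in $A$ has label $t$, so the invocation is unlucky only if the $b$-th arc of the sequence has its tail in $A$. There are $\vol(A)+|A|\le2\nu+1$ arcs with tail in $A$. Since $b$ is drawn afresh, the invocation is unlucky with probability at most $(2\nu+1)/M$.

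The root is consistent. Follow consistent children from it as in Claim~\ref{claim:step}, until an invocation reports $A$ or is unlucky. This path has at most $2k+1$ invocations, so it meets an unlucky one with probability at most $(2k+1)(2\nu+1)/M=1/4$.
\end{proof}

\paragraph{The Running Time.}
We store $p$ in an array, with the identity as its default value. An invocation examines at most $M$ arcs, each in constant time. The set $N(X)\setminus Z$ is kept in a queue, which is updated by rereading the adjacency list of each accepted vertex. By~\eqref{eq:closed} the search has already read these lists in full, so this also takes $O(M)$ time, and it yields $N(X)$ and $\vol(X)$ as well. Before recursing we erase the marks for $X$, $R$, and the queue. A pull changes at most $M$ entries of $p$, and changes to $p$ and $Z$ are undone when the child returns.

Thus an invocation takes $O(M)=O(k\nu)$ time, excluding its children. There are fewer than $2\cdot4^k$ invocations by Lemma~\ref{lem:tree}, so a run takes $O(4^kk\nu)$ time.

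\subsection{Putting the Pieces Together.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Perform $r=\lceil 8\ln(4^kn^c)\rceil=O(k+\log n)$ independent runs, and return the sides that are reported more than $r/2$ times in total.

\medskip
\noindent\underline{The size of the list.} By Lemma~\ref{lem:tree}, every returned side has size at most $k$ and volume at most $\nu$. There are at most $r\binom{2k}{k}$ reports, so at most $2\binom{2k}{k}\le4^k$ sides are returned.

\medskip
\noindent\underline{The success probability.} Taking expectations in Lemmas~\ref{lem:tree} and~\ref{lem:success} shows that there are at most $\frac43\binom{2k}{k}\le4^k$ targets. Hoeffding's inequality~\cite{Hoe63} states that a sum of $r$ independent $0/1$ variables falls at least $\varepsilon r$ below its mean with probability at most $e^{-2\varepsilon^2r}$. With $\varepsilon=1/4$, a fixed target is missed with probability at most $e^{-r/8}\le4^{-k}n^{-c}$. By a union bound, all targets are returned with probability at least $1-n^{-c}$.

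\medskip
\noindent\underline{The total time.} The runs take $O(r4^kk\nu)$ time. To count the votes, identify each reported side $X$ by the sorted list $N(X)$, which has at most $k$ entries. After numbering the vertices that occur in these lists consecutively, radix sort groups equal lists in $O(r4^kk^2)$ time. Since $k\le\nu$, the total is $O(4^kk\nu(k+\log n))$.
\end{proof}

\appendix

\section{Two Variants.}\label{sec:variants}

\paragraph{Directed Graphs.}
The proof never uses the symmetry of adjacency. In a digraph, let neighbours and degrees mean out-neighbours and out-degrees, and call a set $A\ni s$ connected if $s$ reaches all of $A$ within $G[A]$. Then $A$ is the set reachable from $s$ in $G-N(A)$, and Section~\ref{sec:local} applies word for word. So Theorem~\ref{thm:main} holds for digraphs.

\paragraph{Node Weights.}
To support its contractions, \cite[Theorem~4.1]{ALLS26} is stated in a more technical form. Each vertex $v\ne s$ has a positive integer weight that bounds the length of its list, and this list may contain recognizable stale entries. The source has weight zero and no stale entries. Volume is replaced by total weight.

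This form follows as well. Treat a stale entry in the list of $v$ as another copy of the arc of $D_p$ with tail and label $v$, and let $\vol$ count list entries. If a side has size at most $k$ and weight at most $\nu$, then $\deg(s)\le\nu+k$, so its lists have at most $2\nu+k$ entries in total. It suffices to run the algorithm with volume parameter $2\nu+k$ and discard the sides of weight above $\nu$. This takes $O(4^k\poly(k)\,\nu\log n)$ time, matching the bound stated there.

\section{AI Disclosure.}
The argument and the text of this note were produced by Claude, an AI system.

\begin{thebibliography}{FNSYY20}

\bibitem[AHU74]{AHU74}
A.~V. Aho, J.~E. Hopcroft, and J.~D. Ullman.
\emph{The Design and Analysis of Computer Algorithms}.
Addison-Wesley, 1974.

\bibitem[ALLS26]{ALLS26}
A.~Anand, E.~Lee, Y.~Long, and T.~Saranurak.
Local important separators with applications to unbreakable decomposition and multicut.
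arXiv:2610.39030, 2026.

\bibitem[BF21]{BF21}
M.~Belbasi and M.~F\"urer.
Finding all leftmost separators of size $\le k$.
arXiv:2111.02614, 2021.

\bibitem[CHILP17]{CHILP17}
S.~Chechik, T.~D. Hansen, G.~F. Italiano, V.~Loitzenbauer, and N.~Parotsidis.
Faster algorithms for computing maximal 2-connected subgraphs in sparse directed graphs.
In \emph{SODA}, 2017.

\bibitem[CLL09]{CLL09}
J.~Chen, Y.~Liu, and S.~Lu.
An improved parameterized algorithm for the minimum node multiway cut problem.
\emph{Algorithmica}, 55, 2009.

\bibitem[FNSYY20]{FNSYY20}
S.~Forster, D.~Nanongkai, T.~Saranurak, L.~Yang, and S.~Yingchareonthawornchai.
Computing and testing small connectivity in near-linear time and queries via fast local cut algorithms.
In \emph{SODA}, 2020. arXiv:1910.14344.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58, 1963.

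\bibitem[IOY14]{IOY14}
Y.~Iwata, K.~Oka, and Y.~Yoshida.
Linear-time FPT algorithms via network flow.
In \emph{SODA}, 2014. arXiv:1307.4927.

\bibitem[IP73]{IP73}
A.~W. Ingleton and M.~J. Piff.
Gammoids and transversal matroids.
\emph{Journal of Combinatorial Theory, Series B}, 15, 1973.

\bibitem[LS08]{LS08}
A.~Lee and I.~Streinu.
Pebble game algorithms and sparse graphs.
\emph{Discrete Mathematics}, 308, 2008.

\bibitem[Mar06]{Mar06}
D.~Marx.
Parameterized graph separation problems.
\emph{Theoretical Computer Science}, 351, 2006.

\bibitem[ST09]{ST09}
I.~Streinu and L.~Theran.
Sparse hypergraphs and pebble game algorithms.
\emph{European Journal of Combinatorics}, 30, 2009.

\end{thebibliography}
\end{document}
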